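\documentclass{birkjour}
\usepackage{amssymb,amsthm,bm,enumitem,cite,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\w}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\pav}{\bm{\partial}}
\newcommand{\piv}{\bm{\pi}}
\newcommand{\xiv}{\bm{\xi}}
\newcommand{\con}{\mathrm{const}}
\newcommand{\tm}{\langle t\rangle}
\newcommand{\av}{\mathbf{a}}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\Av}{\mathbf{A}}
\newcommand{\Ev}{\mathbf{E}}
\newcommand{\Bv}{\mathbf{B}}
\newcommand{\Lv}{\mathbf{L}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\pv}{\mathbf{p}}
\newcommand{\xti}{\tilde{\mathbf{x}}}
\DeclareMathOperator{\supp}{supp}
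\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\setlist[itemize]{leftmargin=2.5em}

\begin{document}

\title[Asymptotic completeness in electromagnetic field]%
{Asymptotic completeness for a Schr\"odinger particle in an electromagnetic
field:\\ the exact decay condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herdegen has found a gauge in which a Schr\"odinger particle, moving in an
electromagnetic field of the kind produced in scattering processes, has wave
operators without long-range corrections. Their asymptotic completeness was
left open. We prove it, and we determine exactly how much decay of the field
is needed. Let $\kappa(t)$ bound the Lorentz force along a fixed family of
asymptotically free trajectories. If
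$\int_0^\infty(\int_t^\infty\kappa)^2dt$ is finite, then the wave operator
exists and is unitary, with no assumption on derivatives of the field. For
every $\kappa$ for which this integral diverges, both existence and
completeness fail. There is then a field obeying the bound for which the
asymptotic velocity has purely singular continuous spectrum and the wave
operator exists in no gauge, and another for which the wave operator exists
but is not unitary.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

A charged particle in a long-range field does not in general approach a free
motion, and the usual remedy is to correct the comparison dynamics. Herdegen
has advocated a different remedy, a suitable choice of the electromagnetic
gauge. In \cite{her19} he applied it to a Schr\"odinger particle in a field
of the type expected in an interacting theory, which has both Coulomb tails
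and radiation. He obtained asymptotic velocity operators and isometric wave
operators, and showed that a state orthogonal to the range of a wave operator
must have asymptotic speed equal to that of light. Whether such states exist
remained undecided, because his completeness criterion involves first
derivatives of the field, which decay too slowly near the lightcone. The
question is recorded as open again in \cite{her20}, where completeness is
proved for the Dirac equation. Both articles suggest that the difficulty may
come from coupling a Galilean particle to a Lorentz covariant field.

Two other lines of work are close to this problem. Ginibre and Velo
\cite{gv05} proved existence and completeness of wave operators for a magnetic
vector potential in the Coulomb gauge which decays like a solution of the free
wave equation. They use energy estimates in which time derivatives replace
space derivatives as far as possible, and we shall follow the same principle.
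For scalar potentials $V(t,\x)$, Derezi\'nski and G\'erard
\cite[Chapter~3]{der97} proved that the Dollard wave operators exist and are
unitary if $\int\tm^{1/2}\|\pav V(t,.)\|_\infty dt<\infty$, where
$\tm=\sqrt{t^2+1}$. For more slowly decaying forces completeness may be
destroyed by additional scattering channels, as discovered by Yafaev
\cite{yaf78,yaf96}; see also the counterexamples in \cite[Chapter~3]{der97}.

In this article we solve Herdegen's problem and find the exact range of
validity of his construction. The relevant quantity is the Lorentz force on
the trajectories $t\mapsto\tm\x_0$,
\begin{equation}\label{L}
 \Lv(t,\x)=\Ev(t,\x)+t\tm^{-2}\,\x\times\Bv(t,\x)\,.
\end{equation}
We show that the outgoing wave operator exists and is unitary for all fields
with $|\Lv(t,\x)|\leq\kappa(t)$ if, and only if,
\begin{equation}\label{main}
 \int_0^\infty\Big(\int_t^\infty\kappa(r)\,dr\Big)^2dt<\infty\,.
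\end{equation}
Here $\kappa$ is any locally bounded function, not necessarily monotone. The
scattering fields of \cite{her19} have $\kappa=\con\,\tm^{-2}$, so they
satisfy \eqref{main} with a wide margin. A somewhat stronger square
integrability condition already appears in \cite{her19}, but it is accompanied
there by conditions on derivatives, both for existence and for completeness.
We remove these conditions altogether. The result also improves the scalar
theorem quoted above: for $\kappa=\tm^{-3/2}\log^{-\alpha}(2+t)$ that theorem
needs $\alpha>1$, while the exact condition is $\alpha>1/2$.

The sufficiency of \eqref{main} rests on the energy bound of \cite{her19} and
on a propagation observable, which is a resolvent of the full hamiltonian with
a time-dependent parameter adapted to the field. The necessity does not come
from trapping of the particle. We use a sequence of weak periodic potentials
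which makes the distribution of the asymptotic velocity behave like a singular
Riesz product \cite[Chapter~V]{zyg}.\footnote{In the stationary
one-dimensional theory, singular continuous spectrum was produced from weak,
well separated perturbations by Pearson \cite{pea78}. Kiselev \cite{kis05}
constructed a potential for which such spectrum makes the wave operators
incomplete.}

Section \ref{picture} recalls the oscillator picture and the gauge of
\cite{her19}. In Section \ref{evol} we set up the evolution for fields which
are merely bounded. Existence and completeness are proved in Section
\ref{scat}, and the counterexamples are constructed in Section \ref{fail}.
Section \ref{spacetime} gives the results in spacetime terms. Two routine
technical points are placed in Appendices \ref{appev} and \ref{appres}.

\section{Oscillator picture and the gauge}\label{picture}

The material of this section is taken from \cite[Sections 2, 4 and 5]{her19}.
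Let $\Hc=L^2(\mR^3)$ and $\pv=-i\pav$. The Niederer transformation
\cite{nie73} is the unitary operator
\[
 [N(t)\chi](\x)=\tm^{-3/2}\exp\big[\tfrac{i}{2}t\tm^{-2}\x^2\big]
 \chi(\x/\tm)\,.
\]
Throughout the article $t=\tan\tau$ with $|\tau|<\pi/2$, and an overdot means
$\p_\tau$. The propagator $U$ of $\frac12(\pv-\Av)^2+V$ and the propagator $u$
of $\frac12[(\pv-\av)^2+\x^2]+v$ are related by
\begin{equation}\label{Uu}
 U(t,0)=N(t)u(\tau,0)\,,
\end{equation}
if the potentials are in the one-to-one correspondence
\begin{equation}\label{pot}
\begin{aligned}
 \av(\tau,\x)&=\tm\Av(t,\tm\x)\,,\\
 v(\tau,\x)&=\tm^2V(t,\tm\x)-t\tm\,\x\cdot\Av(t,\tm\x)\,.
\end{aligned}
\end{equation}
As in \cite{her19}, we construct $u$ and then define $U$ by \eqref{Uu}. The
free particle corresponds to the oscillator $h_0=\frac12(\pv^2+\x^2)$. The
electric field $\ev=-\pav v-\dot{\av}$ of the oscillator picture is
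\begin{equation}\label{eL}
 \ev(\tau,\x)=\tm^3\Lv(t,\tm\x)\,.
\end{equation}

A gauge transformation $(v,\av)\mapsto(v+\dot\la,\av-\pav\la)$ replaces
$u(\tau,\si)$ by $e^{-i\la(\tau)}u(\tau,\si)e^{i\la(\si)}$. The gauges with
$v=0$ are called \emph{$\av$-gauges}. In such a gauge
\begin{equation}\label{agauge}
 \av(\tau,\x)=\av(0,\x)-\int_0^\tau\ev(\si,\x)\,d\si\,,
\end{equation}
and the wave operators are defined by
\begin{equation}\label{wdef}
 \w_\pm=\slim_{\tau\to\pm\pi/2}u(0,\tau)=\slim_{t\to\pm\infty}U(0,t)N(t)\,.
\end{equation}
Asymptotic completeness means that they are unitary.

Complex conjugation combined with $\av(\tau)\mapsto-\av(-\tau)$ exchanges past
and future. We therefore consider only $0\leq\tau<\pi/2$, and we write
\[
 s=s(\tau)=\tfrac{\pi}{2}-\tau\,.
\]

\section{Oscillator in a bounded field}\label{evol}

We work in an $\av$-gauge under the following standing assumption: $\av(0,.)$
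is locally square integrable, and $\ev$ is measurable and bounded on
$[0,\tau]\times\mR^3$ for each $\tau<\pi/2$. We denote
\[
 m(\tau)=\|\ev(\tau,.)\|_\infty\,,\qquad n(\tau)=\int_0^\tau m(\si)\,d\si\,,
 \qquad \nu=1+n\,.
\]
Let $\piv(\tau)=\pv-\av(\tau)$, and let $h(\tau)\geq0$ be the self-adjoint
operator of the closed form
\begin{gather*}
 q_\tau(\vph,\psi)=\tfrac12(\piv(\tau)\vph,\piv(\tau)\psi)
 +\tfrac12(\x\vph,\x\psi)\,,\\
 \Qc=\{\vph\in\Hc\mid \piv(0)\vph\in\Hc,\ \x\vph\in\Hc\}\,.
\end{gather*}
The domain $\Qc$ is the same for all $\tau$, because $\piv(\tau)-\piv(0)$ is
a function bounded by $n(\tau)$. We put
\[
 [\vph]_\tau=q_\tau(\vph,\vph)^{1/2}=\|h(\tau)^{1/2}\vph\|\,,\qquad
 \|\vph\|_\Qc^2=\|\vph\|^2+[\vph]_0^2\,,
\]
and use the embeddings $\Qc\subset\Hc\subset\Qc^*$. By the triangle inequality
\begin{equation}\label{compare}
 \big|[\vph]_\tau-[\vph]_0\big|\leq n(\tau)\|\vph\|\,,\qquad
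 [\vph]_\tau\leq\nu(\tau)\|\vph\|_\Qc\,.
\end{equation}
The time derivative of the form is
$\dot q_\tau(\vph,\psi)=\frac12(\ev\vph,\piv\psi)+\frac12(\piv\vph,\ev\psi)$,
so
\begin{equation}\label{qdot}
 |\dot q_\tau(\vph,\psi)|\leq
 m(\tau)\big(\|\vph\|[\psi]_\tau+[\vph]_\tau\|\psi\|\big)\,.
\end{equation}

By a \emph{solution} we mean a function $\psi(\tau)$, locally bounded in $\Qc$
and locally Lipschitz in $\Qc^*$, such that
$i\p_\tau(\vph,\psi(\tau))=q_\tau(\vph,\psi(\tau))$ for all
$\vph\in\Qc$.\footnote{All functions which we differentiate in $\tau$ are
locally Lipschitz, and the resulting identities hold almost everywhere. Scalar
products are linear in the second argument.}

\begin{pr}\label{evolution}
There is a unique strongly continuous unitary propagator $u(\tau,\si)$ such
that $\tau\mapsto u(\tau,\si)\psi$ is a solution for each $\psi\in\Qc$. It
satisfies
\begin{equation}\label{energy}
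 [u(\tau,0)\psi]_\tau\leq\nu(\tau)\|\psi\|_\Qc\,.
\end{equation}
\end{pr}

This is a standard type of result (cf.\ \cite{kis64}), and we give a proof in
Appendix~\ref{appev}. By uniqueness, $u$ is the propagator of \cite{her19}
whenever the stronger local assumptions of that article hold. The bound
\eqref{energy} appears there in Section 6.

Scalar potentials enter this setting as follows. Suppose that $v(\tau,0)$ and
$\|\pav v(\tau,.)\|_\infty$ are locally bounded. Put $\Phi(\tau)=\int_0^\tau
v\,d\si$ and $\av=\pav\Phi$, so that $\ev=-\pav v$ and $h(0)=h_0$. Since
$\piv e^{i\Phi}=e^{i\Phi}\pv$, the propagator of $h_0+v$ is
\begin{equation}\label{uv}
 u_v(\tau,0)=e^{-i\Phi(\tau)}u(\tau,0)\,,\quad\text{and}\quad
 \|h_0^{1/2}u_v(\tau,0)\psi\|\leq\nu(\tau)\|\psi\|_\Qc\,.
\end{equation}

We shall also need to compare evolutions in two fields which agree locally.

\begin{lem}\label{two}
Let $\av$ and $\av'$ satisfy the standing assumption, with $\av'(0)=\av(0)$,
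and let $u$, $u'$ be their propagators. Let $f(\x)$ be smooth and bounded
together with its derivatives. If $\av'(\tau)=\av(\tau)$ on $\supp f$ for
$\tau\in[\si_1,\si_2]$, then for $\psi\in\Qc$
\[
 \big\|u'(0,\si_2)fu(\si_2,0)\psi-u'(0,\si_1)fu(\si_1,0)\psi\big\|
 \leq c(f)\|\psi\|_\Qc\int_{\si_1}^{\si_2}\nu\,d\tau\,,
\]
where $c(f)=\sqrt2\|\pav f\|_\infty+\frac12\|\Delta f\|_\infty$.
\end{lem}
\begin{proof}
Let $\psi(\tau)=u(\tau,0)\psi$ and $\vph(\tau)=u'(\tau,0)\vph$ with
$\vph\in\Qc$. The forms $q'_\tau$ and $q_\tau$ agree when one argument is
$f\psi(\tau)$. Hence, with the argument $\tau$ omitted,
\[
 \p_\tau(\vph,f\psi)=iq_\tau(\vph,f\psi)-iq_\tau(\bar f\vph,\psi)
 =\big(\vph,[\pav f\cdot\piv-\tfrac i2\Delta f]\psi\big)\,.
\]
Now use \eqref{energy}, integrate, and take the supremum over $\|\vph\|=1$.
\end{proof}

\section{Scattering in oscillator picture}\label{scat}

We first note that the asymptotic position exists in the present setting. The
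statement and the argument are those of \cite[Theorem 5]{her19}.

\begin{pr}\label{aspos}
Suppose that
\begin{equation}\label{L1}
 \int_0^{\pi/2}n\,d\tau=\int_0^{\pi/2}s\,m\,d\tau<\infty\,.
\end{equation}
Then there is a vector $\xti_+$ of commuting self-adjoint operators such that
\begin{equation}\label{pos}
 f(\xti_+)=\slim_{\tau\to\pi/2}u(0,\tau)f(\x)u(\tau,0)
\end{equation}
for $f(\x)=e^{i\xiv\cdot\x}$, $\xiv\in\mR^3$, and for $f\in C_0^\infty(\mR^3)$.
\end{pr}
\begin{proof}
By Lemma \ref{two} with $\av'=\av$, the limit exists for
$f=e^{i\xiv\cdot\x}$, locally uniformly in $\xiv$. It is therefore a strongly
continuous unitary representation of $\mR^3$, and we denote its generators by
$\xti_+$. The Fourier transformation extends \eqref{pos} to $C_0^\infty$.
\end{proof}

The condition for asymptotic completeness is
\begin{equation}\label{L2}
 \int_0^{\pi/2}n^2\,d\tau<\infty\,.
\end{equation}
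By Hardy's inequality it follows from $\int s^2m^2d\tau<\infty$, which is the
first of the two decay assumptions in \cite[Theorems 6 and 7]{her19}. The
second assumption of those theorems concerns $\pav\cdot\ev$, and we shall not
need it. When \eqref{L2} holds we put
\[
 G(\tau)=\int_\tau^{\pi/2}\nu^2d\si\,.
\]
Since $\nu$ is nondecreasing, $s\nu^2\leq G$, and $G\to0$ for $\tau\to\pi/2$.

The bound \eqref{energy} is not uniform on the unit ball of $\Hc$. The next
lemma gives a substitute which is. We introduce the functions
\[
 \bar\nu(\tau)=\frac1s\int_\tau^{\pi/2}\nu\,d\si\,,\qquad
 w=1+\frac{sm}{\bar\nu}\,,\qquad \ell(\tau)=\int_\tau^{\pi/2}w\,d\si\,,
\]
and the resolvent $R(\tau)=[\one+\ell(\tau)h(\tau)]^{-1}$.

\begin{lem}\label{prop}
If \eqref{L2} holds, then $s\leq\ell\leq2s$ and
\begin{equation}\label{weights}
 \int_\tau^{\pi/2}w\nu^2d\si\leq2G(\tau)\,,\qquad
 \int_\tau^{\pi/2}\frac{\ell^2m^2}{w}\,d\si\leq4G(\tau)\,.
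\end{equation}
Moreover, for $\psi\in\Qc$,
\begin{equation}\label{smooth}
 \int_0^{\pi/2}w(\tau)\,[R(\tau)u(\tau,0)\psi]_\tau^2\,d\tau
 \leq b^2\|\psi\|^2\,,\qquad b^2=2+16G(0)\,.
\end{equation}
\end{lem}
\begin{proof}
The function $\bar\nu$ is nondecreasing and $\bar\nu\geq\nu$. By Fubini's
theorem
\begin{gather*}
 \int_\tau^{\pi/2}sm\,d\si=\int_\tau^{\pi/2}[\nu(\rho)-\nu(\tau)]\,d\rho
 \leq s(\tau)\bar\nu(\tau)\,,\\
 \int_\tau^{\pi/2}sm\bar\nu\,d\si
 =\int_\tau^{\pi/2}\nu(\rho)[\nu(\rho)-\nu(\tau)]\,d\rho\leq G(\tau)\,.
\end{gather*}
The first line gives $\ell\leq2s$. The second gives \eqref{weights}, because
$w\nu^2\leq\nu^2+sm\bar\nu$ and $\ell^2m^2/w\leq4sm\bar\nu$.

Let $\|\psi\|=1$ and $\psi(\tau)=u(\tau,0)\psi$. As $R$ commutes with $h$,
only the explicit time dependence of $R$ contributes to the derivative of its
expectation value (see Appendix \ref{appres}). Using \eqref{qdot} we find
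\begin{align*}
 \p_\tau(\psi,R\psi)&=w[R\psi]_\tau^2-\ell\,\dot q_\tau(R\psi,R\psi)\\
 &\geq w[R\psi]_\tau^2-2\ell m[R\psi]_\tau
 \geq\tfrac12w[R\psi]_\tau^2-2\ell^2m^2/w\,.
\end{align*}
Since $0\leq(\psi,R\psi)\leq1$, integration yields \eqref{smooth}.
\end{proof}

\begin{thm}\label{complete}
If \eqref{L2} holds, then the wave operator $\w_+$ exists and is unitary, and
\[
 \slim_{\tau\to\pi/2}u(\tau,0)=\w_+^*\,,\qquad \xti_+=\w_+\x\,\w_+^*\,.
\]
With a constant $c$ depending only on $G(0)$, one has for $\psi\in\Qc$
\begin{equation}\label{rate}
 \|u(0,\tau)\psi-\w_+\psi\|+\|u(\tau,0)\psi-\w_+^*\psi\|
 \leq c\,G(\tau)^{1/2}\|\psi\|_\Qc\,.
\end{equation}
\end{thm}
\begin{proof}
We shall use twice the following consequence of $y/(1+y)\leq\frac12\sqrt y$:
for a self-adjoint operator $k\geq0$ and $\delta>0$,
\begin{equation}\label{approx}
 \|\chi-(\one+\delta k)^{-1}\chi\|\leq\tfrac12\delta^{1/2}\|k^{1/2}\chi\|\,.
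\end{equation}
Below, $\tau<\tau'<\pi/2$ and $G=G(\tau)$.

We begin with the convergence of $u(0,\tau)$. Let $\vph,\psi\in\Qc$ with
$\|\vph\|_\Qc=1$ and $\|\psi\|=1$. Put $\psi(\si)=u(\si,0)\psi$ and keep
$\vph$ fixed. By Appendix \ref{appres},
\[
 \p_\si(\vph,R\psi)=-iq_\si(\vph,R\psi)+wq_\si(R\vph,R\psi)
 -\ell\,\dot q_\si(R\vph,R\psi)\,.
\]
We have $[R\vph]_\si\leq[\vph]_\si\leq\nu$ and $w\geq1$, so \eqref{qdot} gives
\[
 |\p_\si(\vph,R\psi)|\leq(2w\nu+\ell m)[R\psi]_\si+\ell m\nu\,.
\]
By the Schwarz inequality and Lemma \ref{prop}, the integral of the right hand
side over $[\tau,\tau']$ is at most $5bG^{1/2}+3G$. This bound does not depend
on $\psi$, so
\[
 \|u(0,\tau')R(\tau')\vph-u(0,\tau)R(\tau)\vph\|\leq5bG^{1/2}+3G\,.
\]
By \eqref{approx}, $\|\vph-R(\tau)\vph\|\leq\frac12(2s)^{1/2}\nu\leq G^{1/2}$.
Thus $u(0,\tau)\vph$ converges, at the rate stated in \eqref{rate}. As $\Qc$
is dense, $\w_+$ exists.

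Next we prove the convergence of $u(\tau,0)$.\footnote{This step is a
quantitative form of the familiar fact that a function which is square
integrable in $\Qc$, with derivative square integrable in $\Qc^*$, is
continuous in $\Hc$ up to the endpoints \cite{lm72}.} Now let
$\|\psi\|_\Qc=1$ and $\|\vph\|=1$, and put $R_0(\si)=[\one+s(\si)h(0)]^{-1}$.
Then $\dot R_0=h(0)R_0^2$. Since $\int_0^\infty y(1+sy)^{-2}ds\leq1$ for
$y\geq0$, the spectral theorem gives
\begin{equation}\label{smooth0}
 \int_0^{\pi/2}[R_0\vph]_0^2\,d\si\leq1\,.
\end{equation}
From \eqref{energy} and \eqref{compare} we have $[\psi(\si)]_\si\leq\nu$,
$[\psi(\si)]_0\leq2\nu$ and $[R_0\vph]_\si\leq[R_0\vph]_0+\nu$. Therefore
\[
 |\p_\si(R_0\vph,\psi)|=|q_0(R_0^2\vph,\psi)-iq_\si(R_0\vph,\psi)|
 \leq3\nu[R_0\vph]_0+\nu^2\,.
\]
Integrating, using \eqref{smooth0} and taking the supremum over $\vph$ we get
\[
 \|R_0(\tau')\psi(\tau')-R_0(\tau)\psi(\tau)\|\leq3G^{1/2}+G\,.
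\]
By \eqref{approx}, $\|\psi(\tau)-R_0(\tau)\psi(\tau)\|\leq s^{1/2}\nu\leq
G^{1/2}$. Thus $\psi(\tau)$ converges at the stated rate, and $u(\tau,0)$ has
a strong limit, which must be $\w_+^*$.

Both $\w_+$ and $\w_+^*$ are strong limits of unitary operators, hence
isometric, so $\w_+$ is unitary. The formula for $\xti_+$ follows from
\eqref{pos}.
\end{proof}

The theorem can be localized in the asymptotic position. For a compact set $K$
let $n_K(\tau)=\int_0^\tau\|\ev(\si,.)\|_{L^\infty(K)}d\si$.

\begin{thm}\label{local}
Assume \eqref{L1}. Let $O\subseteq\mR^3$ be open, and suppose that $n_K$ is
square integrable on $[0,\pi/2)$ for each compact $K\subset O$. Then the limit
\[
 \w_O=\slim_{\tau\to\pi/2}u(0,\tau)\one_O(\x)
\]
exists, and $f(\xti_+)=\w_Of(\x)\w_O^*$ for $f\in C_0^\infty(O)$. In
particular, $\w_O\w_O^*=\one_O(\xti_+)$.
\end{thm}
\begin{proof}
Let $f\in C_0^\infty(O)$ and $K=\supp f$. Let $u'$ be the propagator for
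$\ev'=\one_K\ev$ and $\av'(0)=\av(0)$. By Theorem \ref{complete}, $u'(0,\tau)$
and $u'(\tau,0)$ converge strongly. By Lemma \ref{two}, so do
$u(0,\tau)fu'(\tau,0)$ and $u'(0,\tau)fu(\tau,0)$. Hence $u(0,\tau)f$ and
$fu(\tau,0)$ converge strongly. The first of these facts gives the existence
of $\w_O$, and the two limits are then $\w_Of$ and $f\w_O^*$. Writing $f=fg$
with $g\in C_0^\infty(O)$ and using \eqref{pos}, we obtain the formula for
$f(\xti_+)$. Finally, let $f$ increase to $\one_O$.
\end{proof}

\section{Breakdown of scattering}\label{fail}

We now show that \eqref{L2} cannot be replaced by any weaker bound on the size
of the field. Throughout this section $M\geq0$ is a measurable, locally
bounded function on $[0,\pi/2)$ such that
\begin{equation}\label{div}
 \int_0^{\pi/2}\Big(\int_0^\tau M\,d\si\Big)^2d\tau=\infty\,.
\end{equation}
We write $x$, $p$ and $\tilde x_+$ for the first components of $\x$, $\pv$ and
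$\xti_+$.

For $r=0,1,\ldots$ let
\[
 I^{(r)}=\{\tau\mid4^r\leq\tan\tau<4^{r+1}\}\,,\qquad
 b_r=2^{-r}\int_{I^{(r)}}M\,d\tau\,.
\]
On $I^{(r)}$ we have $s\leq\cot\tau\leq4^{-r}$. By Young's inequality,
\[
 \int_{\pi/4}^{\pi/2}\Big(\int_{\pi/4}^\tau M\,d\si\Big)^2d\tau
 \leq\sum_r\Big(\sum_{l\leq r}2^{l-r}b_l\Big)^2\leq4\sum_rb_r^2\,,
\]
so $\sum b_r^2=\infty$. We can therefore choose integers $r_1<r_2<\ldots$ and
numbers $0<\vep_j\leq\min\{1,b_{r_j}/2\}$ such that, with $k_j=2^{r_j}$,
\begin{equation}\label{seq}
 \vep_j\to0\,,\qquad k_j/k_{j+1}\to0\,,\qquad
 \Sigma_J\equiv\sum_{j\leq J}\vep_j^2\to\infty\,.
\end{equation}
Indeed, for each $l=1,2,\ldots$ the series $\sum_r\min\{1/l,b_r/2\}^2$
diverges along some residue class modulo $l$. From that class take a finite
block of indices with $b_r>0$ which contributes at least $1$ to the series and
begins at least $l$ places after the preceding block. On this block put
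$\vep_j=\min\{1/l,b_{r_j}/2\}$.

On $I_j=I^{(r_j)}$ choose a function $\beta\geq0$ with
\[
 \int_{I_j}\beta\,d\tau=\vep_j\,,\qquad\sqrt2\,k_j\beta\leq M\,,
\]
for instance $\beta=\vep_jM/(k_jb_{r_j})$. We define a scalar potential by
\begin{equation}\label{v}
 v(\tau,\x)=-\beta(\tau)\cos(k_jx/\sin\tau)\quad\text{for }\tau\in I_j\,,
\end{equation}
and $v=0$ at all other times, and we pass to the $\av$-gauge as in
\eqref{uv}.\footnote{The field is smooth in $\x$ and satisfies the local
assumptions of \cite[Proposition 4\,(iii)]{her19}. If $M$ is continuous, then
$\beta$ may be taken smooth and supported inside the intervals $I_j$, so that
$v$ is smooth in all variables.} On $I_j$ the field $\ev=-\pav v$ satisfies
$|\ev|\leq\sqrt2k_j\beta\leq M$. Moreover,
$\int sm\,d\tau\leq\sqrt2\sum\vep_j/k_j<\infty$, so $\xti_+$ exists.

Consider the interaction picture vector
\begin{equation}\label{Psi}
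 \Psi(\tau)=e^{-ish_0}u_v(\tau,0)\psi\,.
\end{equation}
It is constant between the intervals $I_j$. Since
$e^{-ish_0}xe^{ish_0}=x\sin\tau-p\cos\tau$, on $I_j$ it obeys the equation
\[
 \dot\Psi=i\beta C\Psi\,,\qquad C(\tau)=\cos(k_jx-\theta p/k_j)\,,\qquad
 \theta=k_j^2\cot\tau\in(\tfrac14,1]\,,
\]
which has a bounded generator. Let $W_j$ be its unitary propagator across
$I_j$, and put
\[
 \ga_j=\int_{I_j}\beta\sin(\theta/2)\,d\tau\,,\qquad
 \zeta_j=\int_{I_j}\beta\sin(\theta/2)e^{-i\theta}d\tau\,.
\]
Then $\vep_j/9\leq\ga_j\leq1$ and $|\zeta_j|\leq1$.

\begin{lem}\label{step}
Let $\vph\in\Dc(p)$ with $\|\vph\|=1$, and let $F(x)$ be a bounded function
with bounded derivative. Then
\begin{gather}
 \|pW_j\vph\|\leq\|p\vph\|+\vep_jk_j\,,\qquad
 \|[F,W_j]\|\leq\vep_j\|F'\|_\infty/k_j\,,\label{comm}\\
 W_j^*(\cos k_jx-\ga_j)W_j\vph=(\cos k_jx-\zeta_j\cos2k_jx)\vph+\rho\,,
 \label{shift}
\end{gather}
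where $\|\rho\|\leq2\vep_j^2+\vep_j\|p\vph\|/k_j$.
\end{lem}
\begin{proof}
We omit the index $j$. By the Weyl relations,
\[
 C=\tfrac12e^{-i\theta/2}\sum_\pm e^{\pm ikx}e^{\mp i\theta p/k}\,.
\]
Hence $\|[p,C]\|\leq k$ and $\|[F,C]\|\leq\|F'\|_\infty/k$. For the propagator
$W(\tau)$ started at the left end of the interval, and for $X=p$ or $X$
bounded, we have
\begin{equation}\label{heis}
 \p_\tau(W^*XW)=i\beta\,W^*[X,C]W\,.
\end{equation}
This gives \eqref{comm}. Applying \eqref{heis} twice we also get
\[
 \Big\|W^*\cos(kx)W-\cos kx-\int\beta\,i[\cos kx,C]\,d\tau\Big\|\leq2\vep^2\,.
\]
The commutator is
\[
 i[\cos kx,C]=\tfrac i2e^{-i\theta/2}\sum_\pm e^{\pm ikx}
 \big(\cos kx-\cos(kx\mp\theta)\big)e^{\mp i\theta p/k}\,.
\]
When it acts on $\vph$, replacing the translations $e^{\mp i\theta p/k}$ by
$\one$ causes an error of norm at most $\|p\vph\|/k$. What remains is the
multiplication by
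\[
 \tfrac i2e^{-i\theta/2}\big[1-e^{i\theta}+(1-e^{-i\theta})\cos2kx\big]
 =\sin(\theta/2)\big[1-e^{-i\theta}\cos2kx\big]\,.
\]
Integration with the weight $\beta$ gives \eqref{shift}.
\end{proof}

Thus the $j$-th interval shifts the mean value of $\cos k_jx$ by approximately
$\ga_j$. The shifts are not square summable, and we now show that they
separate the limiting distribution from the Lebesgue measure.

\begin{thm}\label{singular}
If \eqref{div} holds, then the field defined by \eqref{v} satisfies
$|\ev|\leq M$ and \eqref{L1}, and it has the following properties:
\begin{itemize}
\item[(i)] the spectrum of $\tilde x_+$, and hence the joint spectrum of
 $\xti_+$, is purely singular continuous;
\item[(ii)] for every real measurable function $\la(\tau,\x)$ the operators
 $u(0,\tau)e^{i\la(\tau)}$ tend weakly to zero for $\tau\to\pi/2$.
\end{itemize}
In particular, in no gauge does $u(0,\tau)$ converge strongly on any nonzero
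vector.
\end{thm}
\begin{proof}
Let $\psi\in\Qc$ with $\|\psi\|=1$, and let $\mu$ be the spectral measure of
$\tilde x_+$ in this state. As $\Qc$ is dense, for (i) it suffices to show
that $\mu$ is singular and has no atoms. Put $\Psi_0=\Psi(0)$ and
$\Psi_j=W_j\Psi_{j-1}$, and denote
\begin{gather*}
 d_j=\frac1{k_j}\Big(\|p\Psi_0\|+\sum_{l<j}\vep_lk_l\Big)\,,\\
 F_j(x)=\sum_{l\leq j}\vep_l(\cos k_lx-\ga_l)\,,\qquad S_j=\|F_j\Psi_j\|\,,
\end{gather*}
with $F_0=0$. By \eqref{seq} and \eqref{comm},
\begin{equation}\label{d}
 d_j\to0\,,\qquad\|p\Psi_{j-1}\|\leq k_jd_j\,,\qquad
 \|F_{j-1}'\|_\infty\leq k_jd_j\,.
\end{equation}

We first express $\mu$ by the vectors $\Psi_j$. From $|e^{iy}-1|^2\leq2|y|$,
\eqref{Psi} and \eqref{uv} we have
$\|\Psi(\tau)-u_v(\tau,0)\psi\|^2\leq2s\nu^2\|\psi\|_\Qc^2$. At the right end
of $I_j$ there is $s\leq k_j^{-2}$ and $\nu\leq1+\sqrt2k_j(d_j+\vep_j)$, so
$s\nu^2\to0$ along these points. As $u_v$ and $u$ differ by a phase function,
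\eqref{pos} gives
\begin{equation}\label{mu}
 \int F\,d\mu=\lim_{j\to\infty}(\Psi_j,F\Psi_j)
\end{equation}
for each finite linear combination $F$ of the functions $e^{i\xi x}$,
$\xi\in\mR$.

The main step is the estimate
\begin{equation}\label{So}
 S_J=o(\Sigma_J)\,.
\end{equation}
Fix $j$ and abbreviate $\vph=\Psi_{j-1}$, $F=F_{j-1}$ and $g=\cos k_jx-\ga_j$.
By \eqref{comm} and \eqref{d},
\begin{equation}\label{FW}
 \|F\Psi_j-W_jF\vph\|\leq\vep_jd_j\,.
\end{equation}
For $\xi\geq k_j$ an integration by parts gives
\[
 |(F\vph,\cos(\xi x)\vph)|
 \leq\xi^{-1}\big(\|F'\|_\infty+2\|F\vph\|\|p\vph\|\big)
 \leq d_j(1+2S_{j-1})\,.
\]
Combining these two bounds with \eqref{shift} and $|g|\leq2$ we obtain
\[
 |(F\Psi_j,g\Psi_j)|\leq2\vep_jd_j+2d_j(1+2S_{j-1})
 +(2\vep_j^2+\vep_jd_j)S_{j-1}\,.
\]
Now expand $S_j^2=\|F\Psi_j+\vep_jg\Psi_j\|^2$, and use
$\|F\Psi_j\|\leq S_{j-1}+\vep_jd_j$, which follows from \eqref{FW}. Since
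$d_j$ is bounded, there is a constant $c$ independent of $j$ such that
\begin{equation}\label{rec}
 S_j^2\leq S_{j-1}^2+c\,\delta_jS_{j-1}+c\,(\delta_j+\vep_j^2)\,,\qquad
 \delta_j=\vep_jd_j+\vep_j^3\,.
\end{equation}
The sum $D_J=\sum_{j\leq J}\delta_j$ is $o(\Sigma_J)$. Indeed, by \eqref{seq}
we have $\sum_{j\leq J}\vep_j^3=o(\Sigma_J)$, $\sum\vep_j/k_j<\infty$, and
(with $k_0=0$)
\begin{align*}
 \sum_{l<j\leq J}\vep_l\vep_j\frac{k_l}{k_j}
 &\leq\frac12\sum_{l<j\leq J}(\vep_l^2+\vep_j^2)\frac{k_l}{k_j}\\
 &\leq\sum_{j\leq J}\vep_j^2\Big(\frac{k_j}{k_{j+1}}+\frac{k_{j-1}}{k_j}\Big)
 =o(\Sigma_J)\,.
\end{align*}
Summing \eqref{rec} we see that $S=\max_{j\leq J}S_j$ satisfies
$S^2\leq cD_JS+c(D_J+\Sigma_J)$. Hence
$S\leq cD_J+[c(D_J+\Sigma_J)]^{1/2}$, which proves \eqref{So}.

By \eqref{mu}, \eqref{comm} and \eqref{d},
\[
 \|F_J\|_{L^2(\mu)}=\lim_{j\to\infty}\|F_J\Psi_j\|
 \leq S_J+\|F_J'\|_\infty\sum_{l>J}\frac{\vep_l}{k_l}
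 \leq S_J+2d_{J+1}=o(\Sigma_J)\,.
\]
Put
\[
 \Gamma_J=\sum_{j\leq J}\vep_j\ga_j\geq\Sigma_J/9\,,\qquad
 g_J(x)=\Gamma_J^{-1}\sum_{j\leq J}\vep_j\cos k_jx\,.
\]
Then $g_J-1=F_J/\Gamma_J$ tends to zero in $L^2(\mu)$. On the other hand, the
$k_j$ are distinct positive integers, so $g_J$ is $2\pi$-periodic and
$\int_0^{2\pi}g_J^2dx=\pi\Sigma_J/\Gamma_J^2\to0$. Along a subsequence $g_J$
therefore tends to $1$ almost everywhere for $\mu$, and to $0$ almost
everywhere for the Lebesgue measure. Thus $\mu$ is singular.

For $k_j\leq\xi<k_{j+1}$ we use \eqref{mu}, \eqref{comm} and an integration by
parts to get
\[
 \Big|\int e^{i\xi x}d\mu\Big|
 \leq|(\Psi_j,e^{i\xi x}\Psi_j)|+\xi\sum_{l>j}\frac{\vep_l}{k_l}
 \leq2(d_j+\vep_j)+2\sup_{l>j}\vep_l\,.
\]
The Fourier transform of $\mu$ thus vanishes at infinity, and by Wiener's
theorem $\mu$ has no atoms. This proves (i).

For (ii), let $\vph,\psi$ be any unit vectors and $\delta>0$. By (i) there is
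a compact Lebesgue null set $Z\subset\mR^3$ with
$\|\psi-\one_Z(\xti_+)\psi\|<\delta$. Choose $f\in C_0^\infty(\mR^3)$ with
$0\leq f\leq1$, $f=1$ on $Z$ and $\|f\vph\|<\delta$. Then
\[
 |(\psi,u(0,\tau)e^{i\la(\tau)}\vph)|\leq\|f\vph\|+\|(1-f)u(\tau,0)\psi\|\,.
\]
The right hand side tends to $\|f\vph\|+\|\psi-f(\xti_+)\psi\|<2\delta$.
\end{proof}

By cutting off this field we can restore the wave operator and keep some of
the singular states.

\begin{thm}\label{incomplete}
If \eqref{div} holds, then there is a field $\ev'$ with $|\ev'|\leq M$, smooth
in $\x$ and vanishing for $\x$ outside a fixed compact set, for which the wave
operator exists in the $\av$-gauge with $\av'(0)=0$ but is not unitary.
\end{thm}
\begin{proof}
Let $\ev$, $u$ and $\xti_+$ be as in Theorem \ref{singular}. Take
$\psi\in\Qc$ and a compact Lebesgue null set $Z$ such that
$\chi=\one_Z(\xti_+)\psi\neq0$. Choose $f_l\in C_0^\infty(\mR^3)$,
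$l=0,1,\ldots$, with $0\leq f_l\leq1$, such that $f_l=1$ near $Z$ and on
$\supp f_{l+1}$, and $\bigcap_l\supp f_l=Z$. Passing to a subsequence we may
assume that $\|f_l(\xti_+)\psi-\chi\|<2^{-l}$. By \eqref{L1} and \eqref{pos}
there are times $\si_1<\si_2<\ldots$ tending to $\pi/2$ such that
\begin{gather*}
 c(f_l)\|\psi\|_\Qc\int_{\si_l}^{\pi/2}\nu\,d\tau\leq2^{-l}\,,\\
 \|u(0,\tau)f_lu(\tau,0)\psi-\chi\|\leq2^{-l}\quad\text{for }\tau\geq\si_l\,.
\end{gather*}
Put $\ev'=f_0\ev$ on $[0,\si_1)$ and $\ev'=f_{l-1}\ev$ on
$[\si_l,\si_{l+1})$. On each compact set disjoint from $Z$ this field vanishes
for $\tau$ close to $\pi/2$. Theorem \ref{local} with $O=\mR^3\setminus Z$
shows that its wave operator $\w'_+$ exists on the whole of $\Hc$.

For $\tau\leq\si_{l+1}$ we have $\av'=\av$ on $\supp f_l$. Hence, by Lemma
\ref{two}, the vectors $\eta_l=u'(0,\si_l)f_lu(\si_l,0)\psi$ satisfy
\[
 \|\eta_{l+1}-\eta_l\|\leq\|(f_{l+1}-f_l)u(\si_{l+1},0)\psi\|+2^{-l}
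 \leq3\cdot2^{-l}\,.
\]
They converge to a vector $\eta$ with $\|\eta\|=\|\chi\|>0$. For each
$\vph\in\Hc$ we have $\|f_l\vph\|\to0$, so
\[
 (\w'_+\vph,\eta)=\lim_{l\to\infty}(f_l\vph,u(\si_l,0)\psi)=0\,.
\]
Thus $\eta$ is orthogonal to the range of $\w'_+$.
\end{proof}

\section{Spacetime formulation and conclusions}\label{spacetime}

In the Schr\"odinger picture the operator in \eqref{pos} is
$U(0,t)f(\x/\tm)U(t,0)$, so $\xti_+$ is the asymptotic velocity. The results
of the last two sections combine into the criterion announced in the
Introduction.

\begin{thm}\label{criterion}
Let $\kappa\geq0$ be measurable and locally bounded on $[0,\infty)$. Consider
all electromagnetic fields with $|\Lv(t,\x)|\leq\kappa(t)$ for $t\geq0$ and
with locally square integrable $\Av(0,.)$. The following are equivalent:
\begin{itemize}
\item[(i)] $\kappa$ satisfies \eqref{main};
\item[(ii)] for each of these fields $\w_+$ exists in the $\av$-gauge and is
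 unitary;
\item[(iii)] for each of these fields the limit \eqref{wdef} for $t\to+\infty$
 exists in some gauge;
\item[(iv)] for each of these fields $\w_+$ is unitary, provided it exists in
 the $\av$-gauge.
\end{itemize}
\end{thm}
\begin{proof}
By \eqref{eL} the bound on $\Lv$ is equivalent to
$|\ev|\leq M(\tau)=\tm^3\kappa(t)$. Since $d\tau=\tm^{-2}dt$, the integral in
\eqref{div} equals
\[
 \int_0^\infty\!\!\int_0^\infty\langle r\rangle\langle r'\rangle
 \arccot(\max\{r,r'\})\,\kappa(r)\kappa(r')\,dr\,dr'\,.
\]
We have $1\leq\langle r\rangle\arccot r\leq\pi/2$, so the kernel is comparable
with $1+\min\{r,r'\}$. The integral is therefore comparable with
$(\int_0^\infty\kappa)^2+\int_0^\infty(\int_t^\infty\kappa)^2dt$, and the
first term here is finite whenever the second is. Thus \eqref{div} holds
exactly when \eqref{main} fails. By Theorem \ref{complete}, (i) implies (ii),
and (ii) clearly implies (iii) and (iv). If (i) fails, then (iii) fails by
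Theorem \ref{singular} and (iv) fails by Theorem \ref{incomplete}.
\end{proof}

For the scattering fields
$F=F^{\mathrm{ret}}+F^{\mathrm{in}}=F^{\mathrm{adv}}+F^{\mathrm{out}}$ of
\cite{her19}, Appendix B of that article establishes the bounds
\begin{equation}\label{EC}
 |\Ev(t,\x)|\leq\con\,,\qquad
 |t\Ev(t,\x)+\x\times\Bv(t,\x)|\leq\frac{\con}{1+|t|+|\x|}\,.
\end{equation}
The next statement therefore answers the question posed there.

\begin{cor}\label{physical}
If the field satisfies \eqref{EC}, then in an $\av$-gauge both wave operators
$\w_\pm$ are unitary, and so is the scattering operator $\w_+^*\w_-$. The
asymptotic velocities $\xti_\pm=\w_\pm\x\,\w_\pm^*$ have purely absolutely
continuous joint spectrum; in particular $\one_{\{1\}}(\xti_\pm^2)=0$. For
$\psi\in\Qc$ and $\pm t\geq0$,
\[
 \|U(t,0)\psi-N(t)\w_\pm^*\psi\|
 \leq\con\,\frac{\log(2+|t|)}{\tm^{1/2}}\,\|\psi\|_\Qc\,.
\]
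\end{cor}
\begin{proof}
The function $\tm^2\Lv=\Ev+t(t\Ev+\x\times\Bv)$ is bounded. Hence
$m\leq\con\,\tm$, $\nu\leq\con\,\log(2+|t|)$ and
$G\leq\con\,\tm^{-1}\log^2(2+|t|)$. Now apply Theorem \ref{complete} in both
directions of time.
\end{proof}

For scalar potentials the result can also be stated in the traditional form.

\begin{cor}\label{dollard}
Let $V(t,0)$ and $\kappa(t)=\|\pav V(t,.)\|_\infty$ be locally bounded, and let
$\kappa$ satisfy \eqref{main}. Let $U_V(t,0)=N(t)u_v(\tau,0)$ be the propagator
of $\frac12\pv^2+V$. Then the Dollard wave operator
\[
 \slim_{t\to\infty}U_V(0,t)
 \exp\Big[-\tfrac i2t\pv^2-i\int_0^tV(r,r\pv)\,dr\Big]
\]
exists and is unitary.
\end{cor}
\begin{proof}
By \eqref{pot} the phase in \eqref{uv} is
$\Phi=\int_0^tV(r,\langle r\rangle\x)dr$. Let $\Phi_D=\int_0^tV(r,r\x)dr$ and
$Y=e^{-i\pi h_0/2}$. Since $e^{-it\pv^2/2}=N(t)e^{ish_0}Y$ and $Y\pv Y^*=\x$,
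the operator under the limit equals
\[
 u(0,\tau)\,e^{i\Phi}e^{ish_0}e^{-i\Phi_D}\,Y\,.
\]
We have $|\pav\Phi_D|\leq n$, so for $\vph\in\Qc$
\[
 \|(e^{ish_0}-\one)e^{-i\Phi_D}\vph\|^2\leq2s\nu^2\|\vph\|_\Qc^2\to0\,.
\]
Moreover, $|V(r,\langle r\rangle\x)-V(r,r\x)|\leq|\x|\kappa(r)$ is integrable
in $r$, so $\Phi-\Phi_D$ has a pointwise limit $\phi(\x)$. The Dollard limit
is thus the unitary operator $\w_+e^{i\phi}Y$.
\end{proof}

We conclude that the lightcone causes no loss of completeness, and that the
different symmetry groups of the particle and the field are no obstacle to it.
Theorem \ref{criterion} also shows that the $\av$-gauge cannot be improved
upon: whenever a bound on the size of $\Lv$ guarantees wave operators in some
gauge, it guarantees unitary wave operators in this one.

This optimality concerns classes of fields defined by such a bound. An
individual field violating \eqref{main} may still have a complete scattering
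theory, for instance when its higher derivatives decay and a Hamilton--Jacobi
modifier is available \cite{der97}. Theorem \ref{singular} shows that some
additional structure is then indispensable.

\section*{Appendix}
\appendix

\section{Construction of the evolution}\label{appev}

We prove Proposition \ref{evolution}. For two functions which are locally
bounded in $\Qc$ and locally Lipschitz in $\Qc^*$, the scalar product obeys the
Leibniz rule with the $\Qc$--$\Qc^*$ pairing, as one sees by smoothing in
time. It follows that the scalar product of two solutions is constant. In
particular, a solution is determined by its value at one time.

For existence let $P_k=\one_{[0,k]}(h(0))$. These projections tend strongly to
$\one$ in $\Qc$. On $P_k\Hc\subset\Qc$ the form $q_\tau$ defines a bounded
self-adjoint operator $h_k(\tau)$, locally Lipschitz in norm. For $\psi\in\Qc$
solve $i\dot\psi_k=h_k\psi_k$ with $\psi_k(\si)=P_k\psi$. Then $\|\psi_k\|$ is
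constant and $\p_\tau[\psi_k]_\tau^2=\dot q_\tau(\psi_k,\psi_k)$, so
\eqref{qdot} gives
\begin{equation}\label{gal}
 [\psi_k(\tau)]_\tau\leq[P_k\psi]_\si+|n(\tau)-n(\si)|\,\|\psi\|\,.
\end{equation}
On compact time intervals the $\psi_k$ are thus uniformly bounded in $\Qc$.
For $\vph\in P_l\Hc$ and $k\geq l$ they satisfy
\[
 (\vph,\psi_k(\tau))=(\vph,\psi)
 -i\int_\si^\tau q_\rho(\vph,\psi_k(\rho))\,d\rho\,,
\]
so these functions are equicontinuous. As $\Qc$ is separable, a subsequence of
$\psi_k(\tau)$ converges weakly in $\Qc$ for every $\tau$. The limit satisfies
the same integral identity, first for $\vph\in P_l\Hc$ and then by density for
all $\vph\in\Qc$. Hence it is a solution with value $\psi$ at $\si$.

This defines $u(\tau,\si)$ on $\Qc$. It is isometric in the norm of $\Hc$ and,
by uniqueness, obeys the composition law, so it extends to a unitary
propagator. The map $\tau\mapsto u(\tau,0)$ is weakly, hence strongly,
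continuous, and $u(\tau,\si)=u(\tau,0)u(\si,0)^*$. Finally, \eqref{energy}
follows from \eqref{gal} by weak lower semicontinuity.

\section{Differentiation of the resolvent}\label{appres}

Regard $h(\tau)$ as a bounded operator $\Qc\to\Qc^*$. By \eqref{qdot} it is
locally Lipschitz in norm. Since $\Qc$ is separable, it is strongly
differentiable outside one null set of times, and its derivative $\dot h$ is
the operator of the form $\dot q_\tau$. The function $\ell$ is positive and
locally Lipschitz, with $\dot\ell=-w$. Hence $\one+\ell h:\Qc\to\Qc^*$ has a
locally bounded inverse $R$. By the resolvent identity, $R:\Qc^*\to\Qc$ is
locally Lipschitz in norm and has almost everywhere the strong derivative
\[
 \dot R=R(wh-\ell\dot h)R\,.
\]
For a solution $\psi(\tau)$ the function $R\psi$ is therefore locally Lipschitz
in $\Qc$, with derivative $\dot R\psi-iRh\psi$. As
$q_\tau(R\vph,\psi)=q_\tau(\vph,R\psi)$, for fixed $\vph\in\Qc$ we obtain
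\[
 \p_\tau(\vph,R\psi)=-iq_\tau(\vph,R\psi)+wq_\tau(R\vph,R\psi)
 -\ell\,\dot q_\tau(R\vph,R\psi)\,.
\]
If $\vph$ is replaced by $\psi(\tau)$, then its derivative contributes
$iq_\tau(\psi,R\psi)$, which cancels the first term. This is the identity used
in Lemma \ref{prop}.

\end{document}
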